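\documentclass[10pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[The Broken Ray Transform on Polygons]{The Broken Ray Transform on Polygons with an Arbitrary Accessible Set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{44A12, 37C83, 53C65}
\keywords{inverse problems, integral geometry, polygonal billiards}

\begin{document}

\begin{abstract}
We consider the broken ray transform on a Euclidean polygon $\Omega$, for rays that begin and end on an arbitrary nonempty open set $E\subset\partial\Omega$. The polygon may be nonconvex and its angles may be irrational. We find the kernel in $C^2(\overline\Omega)$: it is generated by ridge functions carried by beams of periodic billiard trajectories that miss $E$. The transform is injective on $C^2(\overline\Omega)$ exactly when every periodic trajectory meets $\overline E$, and on a simply connected polygon it is always injective on $C_0^2(\Omega)$. For convex polyhedra of any dimension, every $E$ and every constant attenuation, we prove injectivity on compactly supported integrable functions. This removes the visibility hypothesis from Hubenthal's injectivity theorem for the square.
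\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This article concerns the recovery of a function from its integrals along billiard trajectories in a domain with flat walls. Without reflections the subject is well developed. Novikov inverted the attenuated X-ray transform in the plane \cite{Nov}, Boman and Quinto proved support theorems for analytic weights \cite{BQ}, and Frigyik, Stefanov and Uhlmann obtained injectivity and stability for generic families of curves whose conormals cover the cotangent bundle \cite{FSU}.

In the broken ray problem only an open part $E$ of the boundary is accessible. A ray leaves $E$, reflects from the rest of the boundary, and is recorded when it returns to $E$. Hubenthal \cite[Theorem 1]{Hub14} proved that on the square the resulting transform is injective on $L^2(K)$ when $K$ is compactly contained in the \emph{visible set}. This is the set of points at which every covector is conormal to a recorded ray with at most a given number of reflections. He also proved stability there, and in \cite{Hub15} he extended both results, under the same hypothesis, to convex domains in $\R^n$ with flat reflectors. Visibility is a strong requirement. If $E$ lies in one side of the square, the visible set is empty.

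Ilmavirta \cite{Ilm15} proved injectivity up to the boundary when the reflecting set lies in two adjacent sides of a polygon, and gave counterexamples in domains that contain a reflecting tube. Reflecting obstacles were treated by energy identities for the transport equation, in the tradition of Mukhometov, by Eskin \cite{Esk} and by Ilmavirta and Salo \cite{IS}. See \cite{JR} for a survey. Much of this work is motivated by a theorem of Kenig and Salo \cite{KS}, which reduces certain Calder\'on problems with partial data to the broken ray transform.

We make no assumption on the size or position of $E$. Theorem \ref{thm:kernel} identifies the $C^2$ kernel on every polygon and shows that periodic trajectories are the only obstruction to injectivity. Theorem \ref{thm:convex} shows that on a convex polyhedron there is no obstruction for compactly supported integrable functions.

The proof of Theorem \ref{thm:convex} uses Hubenthal's unfolding and the support line argument of \cite{BQ}. What must be added is that some support line returns to $E$. We obtain this by counting singular trajectories on average over directions, a kind of averaging used by Gutkin and Rams \cite{GR} for billiard complexity.

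For Theorem \ref{thm:kernel} we solve the transport equation $Xu=f$. The solution is in general not integrable, so we apply an energy identity to $e^{itu}$ and let $t\to0$. The identity uses the angular Fourier operators of Guillemin and Kazhdan \cite{GK}, developed on flat surfaces with cone points by Forni and Moll \cite{FM}. The method for justifying it at the vertices is taken from OpenAI's proofs of ergodicity and weak mixing for irrational triangles \cite{OA1,OA2}: one smooths in position at scale $\eps$ and cuts off along orbit segments of length $\delta/\eps$. Those papers treat $Xw=i\lambda w$ with $\lambda$ constant. We need a variable coefficient, and we give a full proof. The limit $t\to0$ produces defect measures in the sense of \cite{Ger}, and the main work is to compute their contribution to the energy.

In \S\ref{sec:main} we fix notation and state the theorems. Theorem \ref{thm:convex} is proved in \S\ref{sec:convex}. The energy estimates occupy \S\ref{sec:energy}, and Theorem \ref{thm:kernel} is proved in \S\ref{sec:kernel}. In \S\ref{sec:discussion} we list what remains open.

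\section{Statement of Main Results}\label{sec:main}

A \emph{polygon} is a bounded connected open subset of $\R^2$ whose boundary is a finite disjoint union of simple closed polygonal curves. Let $\Omega$ be a polygon or a bounded open convex polyhedron in $\R^n$, $n\ge2$. Let $E\subset\partial\Omega$ be nonempty and relatively open. We remove from $E$ the faces of codimension two, and we discard the null set of billiard trajectories that meet such faces. In particular, periodic trajectories in a polygon avoid the vertices. The unknown function $f$ is real.

Let $\Gamma_-(E)$ be the set of inward unit vectors $(x,\theta)$ with $x\in E$, with the measure $|\nu(x)\cdot\theta|\,dS(x)\,d\theta$, where $\nu$ is the unit normal. By Poincar\'e recurrence, almost every trajectory $\gamma_{x,\theta}$ has a finite first return time $\tau(x,\theta)$ to $E$. For a constant $\sigma\in\R$ the broken ray transform is
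\[
I_{\sigma,E}f(x,\theta)=\int_0^{\tau(x,\theta)}e^{-\sigma s}f(\gamma_{x,\theta}(s))\,ds .
\]
The map $(x,\theta,s)\mapsto(\gamma_{x,\theta}(s),\dot\gamma_{x,\theta}(s))$, $0<s<\tau$, is injective and preserves measure. Hence $I_{\sigma,E}f$ is defined almost everywhere for $f\in L^1(\Omega)$, and $I_{0,E}:L^1(\Omega)\to L^1(\Gamma_-(E))$ is bounded.

The return map also preserves measure. So if $I_{\sigma,E}f=0$, then along almost every trajectory the integral up to \emph{any} later visit to $E$ vanishes. In particular $I_{\sigma,E'}f=0$ for every open $E'\subset E$.

\subsection{Unattenuated Case}
Let $\Omega$ be a polygon. Glue two copies of $\overline\Omega$ along the sides and delete the vertices. The result is a connected oriented flat surface $M$ whose geodesics fold to billiard trajectories. We regard $E$ as a subset of $M$, and we lift functions from $\Omega$ to $M$ and to its unit tangent bundle $SM$. In flat coordinates $(x,\theta)$ on $SM$ put
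\[
X=\cos\theta\,\partial_1+\sin\theta\,\partial_2,\qquad Y=-\sin\theta\,\partial_1+\cos\theta\,\partial_2 .
\]
These fields are globally defined. The flow $\phi_s$ of $X$ is complete almost everywhere and preserves $dx\,d\theta$. We write $e^{i\alpha}p$ for the rotation of $p\in SM$ by $\alpha$. The words \emph{even} and \emph{odd} refer to $p\mapsto-p$.

A \emph{leaf} is the set of all parallel translates of one vector. It is a connected covering surface of $M$, given over a chart by countably many sheets $\theta=\theta_j$. We give it the topology and area $dA$ of that surface. The periodic points of $\phi_s$ form an open subset of each leaf, and we call its components \emph{cylinders}. A cylinder has coordinates $(s,y)\in(\R/\ell\Z)\times J$, with $J$ an open interval, in which $X=\partial_s$ and $Y=\partial_y$.

Call $G:SM\to\R$ \emph{admissible} if it vanishes outside finitely many leaves, is smooth on each leaf, and satisfies the following conditions:
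\begin{enumerate}
\item[(i)] $XG=0$, and $G=0$ over $E$;
\item[(ii)] $YG$ vanishes outside a finite union of compact subsets of cylinders.
\end{enumerate}
For example, if the orbits of a cylinder with $y$ in an open interval $J'$ miss $E$, we may take $G=\psi(y)$ with $\psi\in C_0^\infty(J')$. For admissible $G$ put
\[
\widetilde F_G(x)=\sum_{p\in S_xM}YG(p),\qquad x\in M .
\]
This sum of ridge functions has a bounded number of nonzero terms and belongs to $C_0^\infty(M)$. Adding its values on the two copies of $\Omega$ gives $F_G\in C^\infty(\overline\Omega)$. Let $\mathcal N_E$ be the closure in $L^2(\Omega)$ of the vector space of all $F_G$.

\begin{lemma}\label{lem:ridge}
Let $G$ be admissible, and let $\gamma$ be a unit speed geodesic in $M$ that is closed or has both ends in $E$. Then
\begin{equation}\label{eq:ridge}
\int_\gamma\widetilde F_G\,ds=\int\big(YG(\dot\gamma)+YG(-\dot\gamma)\big)\,ds .
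\end{equation}
Consequently $I_{0,E}$ vanishes on $\mathcal N_E$.
\end{lemma}

\begin{proof}
The left side is a finite sum, over constant angles $\alpha$, of the integrals of $YG(e^{i\alpha}\dot\gamma)$. Since $XG=0$,
\[
\frac{d}{ds}G(e^{i\alpha}\dot\gamma)=-\sin\alpha\;YG(e^{i\alpha}\dot\gamma).
\]
The values of $G(e^{i\alpha}\dot\gamma)$ at the two ends agree, so only $\alpha=0,\pi$ contribute. Each leaf meets $\Gamma_-(E)$ in a null set, so the right side of \eqref{eq:ridge} vanishes for both lifts of almost every broken ray. Thus $I_{0,E}F_G=0$, and the $L^1$ bound extends this to $\mathcal N_E$.
\end{proof}

\begin{theorem}\label{thm:kernel}
Let $\Omega$ be any polygon and let $E\subset\partial\Omega$ be nonempty and open.
\begin{enumerate}
\item[(a)] A function $f\in C^2(\overline\Omega)$ satisfies $I_{0,E}f=0$ if and only if $f\in\mathcal N_E$.
\item[(b)] $I_{0,E}$ is injective on $C^2(\overline\Omega)$ if and only if every periodic billiard trajectory meets $\overline E$.
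\item[(c)] If $E$ meets every component of $\partial\Omega$, which is automatic when $\Omega$ is simply connected, then $I_{0,E}$ is injective on $C_0^2(\Omega)$.
\end{enumerate}
\end{theorem}

\subsection{Attenuated Case}
For convex domains and compact supports we can allow rough functions, attenuation and any dimension.

\begin{theorem}\label{thm:convex}
Let $\Omega\subset\R^n$ be a bounded convex polyhedron, let $E\subset\partial\Omega$ be nonempty and open, let $\sigma\in\R$, and let $K\subset\Omega$ be compact. Then $I_{\sigma,E}$ is injective on $L^1(K)$. If $n=2$, there is $N=N(\Omega,E,K)$ such that the broken rays with at most $N$ reflections suffice.
\end{theorem}

\begin{remark}
For the square and $\sigma=0$ this gives the conclusion of \cite[Theorem 1]{Hub14} for every compact $K\subset\Omega$, even when the visible set is empty. By Theorem \ref{thm:kernel}(b), compact support cannot be dropped.
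\end{remark}

\section{Injectivity of $I_{\sigma,E}$ for Convex Polyhedra}\label{sec:convex}

We may shrink $E$ to an open $(n-1)$-cube whose closure lies in the interior of a facet. Let $\Lambda$ be the union of the relative boundary of $E$ and the closed $(n-2)$-faces of $\Omega$. An oriented line that enters $\Omega$ through $E$ determines a billiard trajectory. Call the line \emph{regular} if this trajectory returns to $E$ before meeting $\Lambda$, and \emph{singular} if it meets $\Lambda$ before returning to $E$, in each case after finitely many reflections. Almost every such line is regular. We need regular lines within a prescribed null set.

\begin{proposition}\label{prop:support}
Almost every affine $2$-plane $\cP$ that meets $E$ has the following property: every nonempty compact convex set $K'\subset\Omega\cap\cP$ has a regular support line in $\cP$. For $n=2$ this holds with $\cP=\R^2$.
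\end{proposition}

\begin{proof}
A singular line is determined by the point and direction $(z,\eta)\in\Lambda\times\Sp^{n-1}$ with which its trajectory arrives at $\Lambda$, since we can run the trajectory backwards to $E$. Sorting by the sequence of reflecting facets, we obtain countably many disjoint Borel sets $A_j\subset\Lambda\times\Sp^{n-1}$. Let $T_j$ be the corresponding unfolding isometry and $O_j$ its linear part. The line belonging to $(z,\eta)\in A_j$ is $T_jz+\R O_j\eta$.

Identify the singular lines of direction $\theta$ with a set $S_\theta\subset\theta^\perp$. Orthogonal projection does not increase Hausdorff measure, so
\begin{align*}
\int_{\Sp^{n-1}}\mathcal H^{n-2}(S_\theta)\,d\theta
&\le\sum_j\int_{\Sp^{n-1}}\mathcal H^{n-2}\{z:(z,O_j^{-1}\theta)\in A_j\}\,d\theta\\
&\le\mathcal H^{n-2}(\Lambda)\,|\Sp^{n-1}|<\infty .
\end{align*}
By the area formula and Fubini's theorem, for almost every $\cP$ and almost every $\theta$ parallel to $\cP$ the following holds. In the interval of lines in $\cP$ that have direction $\theta$ and enter through $E$, finitely many are singular and almost all are regular. On the complement of the singular lines, the number of reflections before the first return is continuous with values in $\{0,1,\dots,\infty\}$. It is therefore constant, and finite, on each component. So for these $\cP$ and $\theta$, \emph{every} nonsingular line of the interval is regular.

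Almost every $\cP$ also meets $\bigcup_jT_j\Lambda$ in a countable set. Fix such a plane and a set $K'$. Let $\ell_\theta$ be the support line of $K'$ in $\cP$ with direction $\theta$ and with $K'$ on its left. Drawing a support line from a point of $E\cap\cP$, we see by continuity that $\ell_\theta$ enters through $E$ for an open interval of directions. If $\ell_\theta$ is singular, it contains a point $T_jz$ of our countable set, and $T_jz\notin\Omega$ by convexity. A point outside $K'$ lies on $\ell_\theta$ for at most two values of $\theta$. Hence $\ell_\theta$ is regular for almost every $\theta$ in the interval.
\end{proof}

We use two known facts about a compactly supported distribution $h$ in the plane and a line $\ell$.
\begin{enumerate}
\item[(A)] If the X-ray transform of $h$ with a nonvanishing real analytic weight vanishes near $\ell$, then the analytic wavefront set $\mathrm{WF}_A(h)$ contains no conormal of $\ell$ \cite[Proposition 1]{FSU}; see also \cite{BQ}.
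\item[(B)] If $x_0\in\ell\cap\operatorname{supp}h$ and $h$ vanishes on one side of $\ell$ near $x_0$, then the conormals of $\ell$ at $x_0$ belong to $\mathrm{WF}_A(h)$ \cite[Theorem 8.5.6]{Hor}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Suppose $I_{\sigma,E}f=0$ and $f\ne0$. By Fubini's theorem, the planes that meet $E$ and on which $f$ is not almost everywhere zero have positive measure. Choose one, $\cP$, such that Proposition \ref{prop:support} holds, all unfolded copies of $f$ are integrable on $\cP$, and the data vanish for almost every line of $\cP$ entering through $E$. Let $K'$ be the convex hull of $\operatorname{supp}(f|_{\cP})$. It has a regular support line $\ell$, which contains a point $x_0\in\operatorname{supp}(f|_{\cP})$.

Let $T^0=\mathrm{id},T^1,\dots,T^m$ be the isometries that unfold the successive chords of the trajectory of $\ell$. Nearby lines $\ell'$ have the same sequence of facets, and by convexity their unfolded chords are $\ell'\cap T^i\Omega$. Thus $h=\sum_if\circ(T^i)^{-1}|_{\cP}$ has zero integral, with weight $e^{-\sigma x\cdot\theta}$, over almost every line near $\ell$. The point $x_0$ lies in none of the compact sets $T^iK$, $i\ge1$, so $h=f$ near $x_0$. Now (A) and (B) contradict each other.

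Finally let $n=2$. Regularity with a given number of reflections is an open condition, and $\ell_\theta$ depends continuously on $K'$. The nonempty compact convex subsets of the convex hull of $K$ form a compact space in the Hausdorff metric. So one bound $N$ on the number of reflections serves for all $K'$.
\end{proof}

\section{Energy Estimates}\label{sec:energy}

From now on $\Omega$ is a polygon. Unmarked norms and inner products are those of $L^2(SM,dx\,d\theta)$, linear in the first entry, and $\nabla$ is the gradient in $x$ at fixed $\theta$. Each copy of $\Omega$ can serve as a chart. In a chart put
\[
\hat v_k(x)=\int_0^{2\pi}v(x,\theta)e^{-ik\theta}\,d\theta,\qquad v_k=\frac{1}{2\pi}\hat v_ke^{ik\theta}.
\]
The \emph{modes} $v_k$ do not depend on the chart. The aim of this section is the following.

\begin{proposition}\label{prop:apriori}
Let $f\in C^2(\overline\Omega)$ and $I_{0,E}f=0$. There are real measurable functions $u,u^\perp$ on $SM$, with $u$ odd, such that $Xu=f$ and $Xu^\perp=Yf$ along almost every orbit. For $0<t\le1$ put $w=e^{itu}$ and $w^\perp=e^{itu^\perp}$. Then, with $C$ independent of $t$ and $k\in\Z$,
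\begin{equation}\label{eq:apriori}
\|\nabla w_k\|+\|\nabla w^\perp_k\|+\|(w-1)_k\|+\|w-1\|^2\le Ct ,
\end{equation}
and every mode of $w-1$ has zero trace on $E$.
\end{proposition}

\subsection{Computing the Energy}
The operators $\eta_\pm=\frac12(X\mp iY)$ shift the mode index by $\pm1$. In a chart, $\eta_+=e^{i\theta}\partial$ and $\eta_-=e^{-i\theta}\bar\partial$. Let $\mathsf H$ be the closure of $C_0^\infty(SM)$ in the norm $\|v\|+\|\nabla v\|$. Logarithmic cutoffs at the vertices show that $\mathsf H$ contains every bounded $v$ with $\nabla v\in L^2$. Integration by parts gives
\begin{equation}\label{eq:CR}
\ip{\eta_\pm v}{\eta_\pm v'}=\tfrac14\ip{\nabla v}{\nabla v'},\qquad v,v'\in\mathsf H .
\end{equation}
For an integer $m\ge2$ put
\[
\Pi v=\sum_{k\ge m}v_k,\qquad Pv=v_{m-1}+v_m ,
\]
and write $Y=e_1\partial_1+e_2\partial_2$, where $(e_1,e_2)=(-\sin\theta,\cos\theta)$.

\begin{lemma}\label{lem:identity}
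Let $v'$ have compact support, and let $v,v',a$ have bounded $x$-derivatives of all orders over a neighborhood of the projection of that support to $M$. Suppose $a$ is real and has only the modes $0,\pm1$. Put $D=X-ita$ with $t\in\R$. Then
\begin{equation}\label{eq:identity}
\begin{split}
\ip{\nabla Pv}{\nabla Pv'}={}&2i\ip{\Pi Dv}{Yv'}-2i\ip{\Pi Yv}{Dv'}+2t\sum_j\ip{\Pi(v\,\partial_ja)}{e_jv'}\\
&+O\big(|t|\,\|a\|_\infty\|\nabla Pv\|\,\|Pv'\|\big),
\end{split}
\end{equation}
with an absolute implied constant.
\end{lemma}

\begin{proof}
We have $(Xv)_k=\eta_+v_{k-1}+\eta_-v_{k+1}$ and $(Yv)_k=i(\eta_+v_{k-1}-\eta_-v_{k+1})$. By \eqref{eq:CR},
\[
2i\ip{(Xv)_k}{(Yv')_k}-2i\ip{(Yv)_k}{(Xv')_k}=\ip{\nabla v_{k-1}}{\nabla v'_{k-1}}-\ip{\nabla v_{k+1}}{\nabla v'_{k+1}} .
\]
Sum over $k\ge m$ and substitute $X=D+ita$. The additional terms are
\[
-2t\big(\ip{\Pi(av)}{Yv'}+\ip{\Pi Yv}{av'}\big)
=2t\sum_j\ip{\Pi(v\,\partial_ja)}{e_jv'}-2t\sum_j\ip{K_j\partial_jv}{v'},
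\]
where $K_j=a\Pi e_j-e_j\Pi a$. Multiplication by $a$ or $e_j$ shifts indices by at most one. So the two products in $K_j$ cancel unless the initial and final indices both lie in $\{m-1,m\}$. That is, $K_j=PK_jP$, which gives the error term.
\end{proof}

\subsection{Incorporating the Vertices}
Let $r$ and $d$ be the distances on $M$ to the vertices and to the sides. The function $Yf$ jumps across the sides, and to allow for this we use the norms
\[
\|v\|_\eps^2=\int_{SM}\big(1+\eps^{-1}\one_{\{d<2\eps\}}\big)|v|^2\,dx\,d\theta .
\]

\begin{lemma}\label{lem:energy}
Let $a$ be real, with only the modes $0,\pm1$, and with $a$ and $\nabla a$ bounded on each copy of $\Omega$. Suppose $|t|\le1$, $|w|\le1$, and $Xw=itaw$ along almost every orbit. Then $w_k\in\mathsf H$ for all $k$, and for every $m\ge2$
\begin{equation}\label{eq:energy1}
\|\nabla Pw\|^2\le C|t|\Big(\|\nabla Pw\|+\limsup_{\eps\to0}\|w-1\|_\eps^2\Big).
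\end{equation}
If $a$ is independent of $\theta$ and Lipschitz on $M$, then moreover
\begin{equation}\label{eq:energy2}
\Big|\,\|\nabla Pw\|^2-2t\ip{\Pi w}{(Ya)w}\Big|\le C|t|\,\|\nabla Pw\|\,\|Pw\| .
\end{equation}
The constants depend only on $\Omega$ and $a$.
\end{lemma}

\begin{proof}
\emph{Smoothing.} Fix $R>2$ such that, for small $\eps$, the disk $B(x,2\eps)$ is Euclidean whenever $r(x)>R\eps$. Over $\{r>R\eps\}$ let $S$ be convolution in $x$, at fixed $\theta$, with a standard radial mollifier of radius $\eps$. Integrals involving $S$ are taken over that region. The operator $S$ commutes with $X$, $Y$ and the mode projections. The operators $\eps YS$ are uniformly bounded on $L^2$ and tend to zero on $C_0^\infty(SM)$. Hence, with $V=Sw$,
\[
\delta:=\max\{\eps,\ \eps\|YV\|\}\longrightarrow0\qquad(\eps\to0).
\]

Put $a_\eps=Sa$, $\cR v=S(av)-a_\eps Sv$ and $\kappa=1+\eps^{-1}\one_{\{d<\eps\}}$. Then $|\nabla a_\eps|\le C\kappa$, and $a$ differs from $a_\eps(x,\theta)$ by at most $C\eps\kappa(x)$ on $B(x,\eps)\times\{\theta\}$. Let $[v](x)$ be the root mean square of $v$ on $B(x,\eps)\times\Sp^1$. The norms of $Sv$, $YSv$ and $\cR v$ in $L^2(S_xM)$ are at most $C[v]$, $C\eps^{-1}[v]$ and $C\eps\kappa[v]$ respectively. Also $\cR1=YS1=0$, and $\Pi\partial_ja_\eps=\Pi e_j=0$ because $m\ge2$. Therefore
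\begin{equation}\label{eq:errors}
|\ip{\Pi\cR v}{YSv'}|+\Big|\sum_j\ip{\Pi(Sv\,\partial_ja_\eps)}{e_jSv'}\Big|\le C\|v-1\|_\eps\|v'-1\|_\eps .
\end{equation}

\emph{The cutoff.} Put $T=\delta/\eps\ge1$ and
\[
\vartheta(p)=\inf\{|s|:r(\phi_sp)\le4R\eps\},\qquad b=\min\{1,\vartheta/T\}.
\]
An orbit that reaches $\{r\le4R\eps\}$ then spends time at least $\eps$ in $\{r\le5R\eps\}$, a set of measure $O(\eps^2)$. By invariance of the measure, $|\{\vartheta<T+1\}|\le CT\eps=C\delta$. Since $|Xb|\le T^{-1}\one_{\{\vartheta<T\}}$ almost everywhere,
\begin{equation}\label{eq:cutoff}
\|1-b\|\le C\sqrt\delta,\qquad\|Xb\|\le C\eps/\sqrt\delta .
\end{equation}

We claim also that $\|1-b\|_\eps\to0$. Up to area $O(\eps^2)$, the set $\{d<2\eps\}$ consists of rectangles of width $4\eps$ along the sides. Let $A$ be the set of vectors over these rectangles whose lines make an angle at least $\sqrt\delta$ with the side. The other vectors over $\{d<2\eps\}$ have measure $O(\eps\sqrt\delta)$. A geodesic of length one enters the rectangles a bounded number of times, because near a vertex it sweeps an angle less than $\pi$. So it spends time $O(\eps/\sqrt\delta)$ in $A$, and
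\[
|A\cap\{\vartheta<T\}|\le\int_{\{\vartheta<T+1\}}\int_0^1\one_A(\phi_sp)\,ds\,dp\le C\eps\sqrt\delta .
\]
Thus $\|1-b\|_\eps^2\le C\sqrt\delta$, as claimed.

\emph{The limit.} The function $V'=S(bw)$, extended by zero, is supported over $\{r\ge3R\eps\}$ and tends to $w$ in $L^2$. With $D=X-ita_\eps$ we have
\[
DV=it\cR w,\qquad DV'=it\cR(bw)+S(wXb),
\]
and, by \eqref{eq:cutoff},
\[
\eps\|YV\|\le\delta,\qquad\eps\|YV'\|\le C\sqrt\delta,\qquad\|S(wXb)\|\le C\eps/\sqrt\delta .
\]
Apply \eqref{eq:identity}, with coefficient $a_\eps$, to the pair $(V',V')$. The last two bounds and \eqref{eq:errors} give $\|\nabla PV'\|^2\le C+C\|\nabla PV'\|$. Hence $\nabla Pw\in L^2$ and $\nabla PV'\to\nabla Pw$ weakly. It follows that $\nabla PV=S\nabla Pw\to\nabla Pw$ strongly.

Now apply \eqref{eq:identity} to $(V,V')$. The left side tends to $\|\nabla Pw\|^2$. The term $\ip{\Pi YV}{S(wXb)}$ is $O(\sqrt\delta)$. We bound the other inner products by \eqref{eq:errors}, using $\|bw-1\|_\eps\le\|w-1\|_\eps+o(1)$, and obtain \eqref{eq:energy1}. If $a$ is a Lipschitz function on $M$, then $\cR w$ and $\cR(bw)$ are $O(\eps)$, so the terms containing them are $O(\sqrt\delta)$. The sum over $j$ equals $\ip{\Pi V}{(Ya_\eps)V'}$ and tends to $\ip{\Pi w}{(Ya)w}$. This proves \eqref{eq:energy2}.

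We have shown $w_k\in\mathsf H$ for $k\ge1$, and conjugation gives the same for $k\le-1$. The case $k=0$ follows from
\begin{equation}\label{eq:zeromode}
\eta_\pm w_0=-\eta_\mp w_{\pm2}+it(aw)_{\pm1}.
\end{equation}
\end{proof}

\subsection{Solving the Transport Equations}

\begin{proof}[Proof of Proposition \ref{prop:apriori}]
Let $U$ be the set of vectors whose orbit is complete and crosses $E$. Lemma \ref{lem:energy} with $t=0$, together with \eqref{eq:zeromode}, shows that all modes of $\one_U$ have zero gradient. So over a small disk centered on $E$, the function $\one_U$ depends only on $\theta$. In every direction transverse to $E$, a set of points of positive area in the disk flows directly to $E$. Thus $\one_U=1$ almost everywhere over the disk. Since $(\one_U)_0$ is constant on $M$, the set $U$ has full measure.

By continuity, $f$ has zero integral over \emph{every} geodesic segment whose ends cross $E$ transversally. Translate such a segment sideways, keeping its ends on $E$, and differentiate. If it crosses $E$ at $x_0$ and $x_1$, with oriented angles $\beta_0$ and $\beta_1$ from the side to the geodesic, we get
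\[
\int Yf\,ds=f(x_1)\cot\beta_1-f(x_0)\cot\beta_0 .
\]
For $p\in U$ choose a time $s_0$ at which the orbit crosses $E$, at a point $x_0$ with angle $\beta_0$, and set
\[
u(p)=\int_{s_0}^0f(\phi_sp)\,ds,\qquad u^\perp(p)=f(x_0)\cot\beta_0+\int_{s_0}^0Yf(\phi_sp)\,ds .
\]
Neither value depends on the choice of $s_0$. The transport equations hold and $u$ is odd. Lemma \ref{lem:energy} applies to $w$ with $a=f$, and to $w^\perp$ with $a=Yf$.

As the base point tends to $E$ with a fixed transverse direction, $u\to0$ and $u^\perp\to f\cot\beta$. By dominated convergence, the modes of $w-1$ have zero trace on $E$, and the trace of $w_0^\perp$ is
\[
\frac1{2\pi}\int_0^{2\pi}e^{itf\cot\beta}\,d\beta=e^{-t|f|}=1+O(t).
\]

Let $v$ be $w$ or $w^\perp$. Since $|v|=1$, the zeroth mode of $|v-1|^2$ is $2-2\operatorname{Re}v_0$. The trace and Poincar\'e inequalities on the two copies of $\Omega$ therefore give
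\[
\|v-1\|_\eps^2\le C\|1-v_0\|_{H^1}\le C(\|\nabla v_0\|+t)\le C(\|\nabla v_2\|+t),
\]
where the last step uses \eqref{eq:CR} and \eqref{eq:zeromode}. Now \eqref{eq:energy1} with $m=2$ reads $\|\nabla Pv\|^2\le Ct(\|\nabla Pv\|+t)$. Hence $\|\nabla v_2\|$, $\|\nabla v_0\|$ and $\|v-1\|_\eps^2$ are $O(t)$. Applying \eqref{eq:energy1} for all $m$ to $v$ and $\bar v$ gives $\|\nabla v_k\|\le Ct$ for all $k$. The bound on $\|(w-1)_k\|$ follows from the Poincar\'e inequality.
\end{proof}

\section{The Kernel of $I_{0,E}$}\label{sec:kernel}

For periodic $p\in SM$ let $\bar f(p)$ be the mean of $f$ over the orbit of $p$, and put $\bar f(p)=0$ otherwise. Function spaces on a countable union of leaves refer to the area $dA$. We will deduce Theorem \ref{thm:kernel} from the following.

\begin{proposition}\label{prop:main}
Let $f\in C^2(\overline\Omega)$ and $I_{0,E}f=0$. There are a union $\cL=-\cL$ of at most countably many leaves, and an odd function $G\in L^1(\cL)\cap H^1(\cL)$, such that $XG=0$, $YG=\bar f$, $G=0$ over $E$, and
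\begin{equation}\label{eq:reverse}
\|f\|_{L^2(M)}^2\le\frac12\int_\cL\bar f^{\,2}\,dA .
\end{equation}
Moreover $\sum_{p\in\cL\cap S_xM}|G(p)|$ is dominated by a function in $H^1(M)$ with zero trace on $E$.
\end{proposition}

We need two elementary lemmas.

\begin{lemma}\label{lem:bessel}
Let $v_k^n$ be uniformly bounded vectors in a Hilbert space, and let the numbers $c_k^n$ satisfy $\sum_k|c_k^n|\le1$ and $\sum_k|c_{k+1}^n-c_k^n|\to0$ as $n\to\infty$. Suppose that $\sum_kc_k^ne^{ik\theta_j}v_k^n\to g_j$ weakly, for angles $\theta_j$ that are distinct modulo $2\pi$. Then
\[
\sum_j\|g_j\|^2\le\liminf_n\sum_k|c_k^n|\,\|v_k^n\|^2 .
\]
\end{lemma}

\begin{proof}
It suffices to treat finitely many $j$. Put $h_k=\sum_je^{-ik\theta_j}g_j$. Then $\sum_j\|g_j\|^2=\lim_n\sum_kc_k^n\ip{v_k^n}{h_k}$. Summation by parts gives $\sum_k|c_k^n|e^{ik\alpha}\to0$ for $\alpha\notin2\pi\Z$, so $\limsup_n\sum_k|c_k^n|\|h_k\|^2\le\sum_j\|g_j\|^2$. Now use the Cauchy--Schwarz inequality.
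\end{proof}

\begin{lemma}\label{lem:levels}
Let $\cL$ be a countable union of leaves, and let $h\in H^1(\cL)$ be real with $Xh=0$. Then $h$ is continuous, almost every level set is a finite union of closed orbits, and $Yh=0$ almost everywhere outside the cylinders.
\end{lemma}

\begin{proof}
Locally $h$ is an $H^1$ function of one variable, so it is continuous and its level sets are unions of orbits. For $c_0>0$ the set $\{|h|>c_0\}$ has finite area, so $Yh$ is integrable on it. By the coarea formula, almost every level set has finite length. An orbit of finite length is closed or joins two vertices, and there are only countably many of the latter kind. Closed geodesics have lengths bounded below, since none lies in a Euclidean disk or in a small neighborhood of a vertex. This proves the second assertion. The third follows from the coarea formula on the complement of the cylinders.
\end{proof}

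\subsection{Passing to the Limit}
Let $w=e^{itu}$ be as in Proposition \ref{prop:apriori}, and take $m=2$ in the definitions of $\Pi$ and $P$. Put
\[
\mu^t=t^{-1}|w-1|^2=t^{-1}(2-w-\bar w).
\]
By \eqref{eq:apriori}, the modes of $\mu^t$ are bounded in $\mathsf H$ uniformly in $k$ and $t$, and they have zero trace on $E$. The modes of $t^{-1}|\Pi w|^2$ are pointwise bounded by $\mu^t_0$. Choose a sequence $t\to0$ along which
\[
\mu^t\to\mu,\qquad t^{-1}|\Pi w|^2\to\mu^+
\]
vaguely as measures, with every mode converging weakly in $L^2$. All limits in $t$ below are along this sequence. Both measures are finite and positive, and their projections to $M$ have $L^2$ densities. The modes $\mu_k$ are bounded in $\mathsf H$ and have zero trace on $E$. Since $u$ is odd, $\mu$ is even.

We have
\[
X\mu^t=2f\sin tu,\qquad X\Pi w=itf\,\Pi w+\eta_-w_2-\eta_+w_1 .
\]
By \eqref{eq:apriori}, both $X\mu^t$ and $X(t^{-1}|\Pi w|^2)$ are $O(\sqrt t)$ in $L^1$. Hence $X\mu=X\mu^+=0$. By \eqref{eq:CR}, $\|\nabla\mu_k\|=\|\nabla\mu_2\|$ for all even $k$, while $\mu_k=0$ for odd $k$.

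Suppose that $q^t$ is bounded in $L^2$ and each of its modes tends to zero in $L^2$. Then
\begin{equation}\label{eq:local}
\|\varphi\,\Pi q^t\|\le\|\varphi q^t\|+o(1)
\end{equation}
for continuous compactly supported $\varphi$. Indeed, if $\varphi$ has finitely many modes, then $[\Pi,\varphi]q^t$ involves finitely many modes of $q^t$, and the general case follows by uniform approximation. Taking $q^t=(w-1)/\sqrt t$ gives $\mu^+\le\mu$.

By \eqref{eq:energy2} and \eqref{eq:apriori},
\[
\|\nabla w_1\|^2+\|\nabla w_2\|^2=2t\int_{SM}Yf\,|\Pi w|^2\,dx\,d\theta+O(t^3).
\]
Since $u$ is odd, $w_2=-t\mu_2^t/2$ and $w_1=i(\sin tu)_1$. The zeroth mode of the equation $X\sin tu=tf\cos tu$ is $2\operatorname{Re}\eta_-(\sin tu)_1=tf(\cos tu)_0$. So $\|\nabla w_1\|\ge t\|f(\cos tu)_0\|$ by \eqref{eq:CR}. Dividing by $t^2$ and letting $t\to0$, we obtain
\begin{equation}\label{eq:key}
2\pi\|f\|_{L^2(M)}^2+\tfrac14\|\nabla\mu_2\|^2\le2\int Yf\,d\mu^+ .
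\end{equation}

Let $\cL$ be the union of the leaves of positive $\mu$-measure. There are at most countably many, and $\cL=-\cL$. Write $\mu=\mu_x(d\theta)\,dx$ in a chart. On a sheet $\theta=\theta_j$ of $\cL$, the measure $\mu$ has density
\[
g_j(x)=\mu_x(\{\theta_j\})=\lim_{N\to\infty}\frac1N\sum_{k=1}^Ne^{ik\theta_j}\hat\mu_k(x).
\]
These averages are bounded in $H^1$. So $\mu|_\cL=g\,dA$, where $g$ is locally in $H^1$ and has zero trace over $E$. Multiplication by a bounded Borel function of $\theta$ in a chart preserves invariance under $X$, so $Xg=0$. Apply Lemma \ref{lem:bessel} to $\hat\mu_k$ and to $\nabla\hat\mu_k$ on each copy of $\Omega$. It gives $g\in H^1(\cL)$ and
\begin{equation}\label{eq:genergy}
\int_\cL|Yg|^2\,dA\le\lim_{N\to\infty}\frac{2\pi}N\sum_{k=1}^N\|\nabla\mu_k\|^2=\pi\|\nabla\mu_2\|^2 .
\end{equation}

\subsection{Discarding the Diffuse Part}
The next lemma is the only place where $u^\perp$, and hence the second derivatives of $f$, are needed.

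\begin{lemma}\label{lem:diffuse}
The restriction $\rho$ of $\mu^+$ to $SM\setminus\cL$ satisfies $\int Yf\,d\rho=0$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the restriction of $\mu$ to $SM\setminus\cL$, and work on one copy of $\Omega$. The functions $\hat\lambda_k=\hat\mu_k-\sum_jg_je^{-ik\theta_j}$ form a precompact set in $L^2(\Omega)$. This follows from Rellich's theorem and the bound $\sum_jg_j\le\hat\mu_0\in L^2$. Their inner products with a fixed $L^2$ function are the Fourier coefficients of a measure on the circle without atoms. By Wiener's lemma these tend to zero in mean square, and precompactness gives $N^{-1}\sum_{k=1}^N\|\hat\lambda_k\|_{L^2}^2\to0$.

On the other hand, Wiener's lemma on each fiber and dominated convergence give
\[
\lim_{N\to\infty}\frac1N\sum_{k=1}^N\|\hat\lambda_k\|_{L^2(\Omega)}^2=\int_\Omega\sum_\theta\lambda_x(\{\theta\})^2\,dx .
\]
The same formula holds for $\rho$, and $0\le\rho\le\lambda$. Combining the two copies of $\Omega$, we find
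\begin{equation}\label{eq:decay}
\liminf_{N\to\infty}\big(\|\rho_N\|+\|\rho_{N+1}\|\big)=0 .
\end{equation}

We have $X\rho=0$, since $\one_\cL$ is locally a function of $\theta$. Let $Q_N$ be the projection onto the modes $|k|\le N$. The modes of $\rho$ are in $L^2$ and $Q_Nw^\perp\in\mathsf H$, so $\int XQ_Nw^\perp\,d\rho=0$. Now
\[
XQ_Nw^\perp=itQ_N\big((Yf)w^\perp\big)+\eta_+w^\perp_N-\eta_-w^\perp_{N+1}+\eta_-w^\perp_{-N}-\eta_+w^\perp_{-N-1}.
\]
Dividing by $t$ and using \eqref{eq:apriori}, we get
\[
\Big|\int Q_N\big((Yf)w^\perp\big)\,d\rho\Big|\le C\big(\|\rho_N\|+\|\rho_{N+1}\|\big).
\]
For fixed $N\ge1$ the left side tends to $|\int Yf\,d\rho|$ as $t\to0$, because $w^\perp\to1$ boundedly. The lemma follows from \eqref{eq:decay}.
\end{proof}

\subsection{Computing the Measures on a Leaf}
A ridge function $G'(y)$ has the transport solution $G(y)/\sin\alpha$, where $\alpha$ is the angle from the direction of the ridge. We now show that $u$ has this singularity at every leaf. Write $G_\pm=\max\{\pm G,0\}$.

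\begin{lemma}\label{lem:leaf}
On each leaf $L\subset\cL$ there is a unique Lipschitz function $G$ with $XG=0$, $YG=\bar f$, and $G=0$ over $E$. On $L$ we have
\[
\mu=2\pi|G|\,dA,\qquad\mu^+=2\pi G_-\,dA .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: rescaling the angle.} On $L\times\R$ put $W^t(p,\omega)=w(e^{it\omega}p)$. With $X$ and $Y$ acting on $L$,
\begin{equation}\label{eq:rescaled}
\big(\cos(t\omega)X+\sin(t\omega)Y\big)W^t=itfW^t .
\end{equation}
Let $W$ be a weak-$*$ limit of $W^t$ along a subsequence. Then $XW=0$. On a cylinder, test \eqref{eq:rescaled} against functions of $(y,\omega)$ alone, divide by $t$ and pass to the limit. Since $W$ is independent of $s$, this gives $\omega YW=i\bar fW$ on the cylinder.

To extend this equation to $L$, take $\chi\in C_0^\infty(\R\setminus\{0\})$ and put $\check\chi(\xi)=\int\chi(\omega)e^{i\xi\omega}\,d\omega$. On a sheet $\theta=\theta_j$,
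\[
\int\chi\,(W^t-1)\,d\omega=\sum_kt\check\chi(tk)\,e^{ik\theta_j}\,\frac{\widehat{(w-1)}_k}{2\pi t}.
\]
The last factors are bounded in $H^1$ and have zero trace on $E$. Up to a constant factor, the numbers $t\check\chi(tk)$ satisfy the hypotheses of Lemma \ref{lem:bessel}. Hence $W_\chi=\int\chi\,(W-1)\,d\omega$ belongs to $H^1(L)$ and vanishes over $E$. By Lemma \ref{lem:levels}, applied to the real and imaginary parts, $YW_\chi=0$ almost everywhere outside the cylinders. Since $\bar f=0$ there, $\omega YW=i\bar fW$ holds on all of $L\times(\R\setminus\{0\})$.

Let $dy$ be the parallel form on $L$ with $dy(X)=0$ and $dy(Y)=1$. The form $\bar f\,dy$ has local Lipschitz primitives. We have shown that for almost every $\omega$, the function $W(\cdot,\omega)$ is locally a constant multiple of $\exp(i\omega^{-1}\int\bar f\,dy)$. At each point over $E$ it equals $1$ for almost every $\omega$. So the integral of $\bar f\,dy$ along a path in $L$ with both ends over $E$ lies in $2\pi\omega\Z$ for almost every $\omega$, and must be zero. Thus $\bar f\,dy$ has a unique global primitive $G$ that vanishes over $E$, and $W=e^{iG/\omega}$. This limit is independent of the subsequence and has modulus one. Therefore
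\begin{equation}\label{eq:strong}
W^t\to e^{iG/\omega}\quad\text{strongly in }L^2_{\mathrm{loc}}(L\times\R).
\end{equation}
We note that
\begin{equation}\label{eq:mass}
\int_\R|e^{iG/\omega}-1|^2\,d\omega=\int_\R\frac{4\sin^2(G\xi/2)}{\xi^2}\,d\xi=2\pi|G| .
\end{equation}

\emph{Step 2: the measure $\mu$.} Let $Z\subset L$ be a cylinder. Pull back functions and measures by the local diffeomorphism $(p,\alpha)\mapsto e^{i\alpha}p$, $p\in Z$. Let $\varphi(y)$ be smooth with compact support in $Z$, and let $\zeta$ be the indicator of $\{Kt\le|\alpha|\le\delta\}$, where $K>0$ and $0<\delta<1$. Testing $X\mu^t=2f\sin tu$ against $\varphi\zeta/\sin\alpha$ gives
\[
\Big|\int\varphi'\zeta\,\mu^t\,dA\,d\alpha\Big|\le C_\varphi\,\|\zeta/\sin\alpha\|_{L^2(d\alpha)}\,\|w-1\|\le C_\varphi K^{-1/2}.
\]
Let $t\to0$, with $\delta$ outside the countable set for which $\mu$ charges $\{|\alpha|=\delta\}$. Using \eqref{eq:strong} on $\{|\alpha|<Kt\}$, we get
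\[
\Big|\int_{\{|\alpha|\le\delta\}}\varphi'\,d\mu-\int_Z\varphi'\int_{-K}^K|e^{iG/\omega}-1|^2\,d\omega\,dA\Big|\le C_\varphi K^{-1/2}.
\]
Letting $\delta\to0$ and $K\to\infty$ shows that $Y(g-2\pi|G|)=0$ on $Z$. Outside the cylinders, $Yg$ and $YG$ vanish almost everywhere, the former by Lemma \ref{lem:levels}. So the function $g-2\pi|G|\in H^1_{\mathrm{loc}}(L)$ is constant. It vanishes over $E$, and hence $g=2\pi|G|$.

\emph{Step 3: the measure $\mu^+$.} Let $B\subset L$ be a small disk, and use coordinates $(x,\alpha)$, $|\alpha|\le\pi$, in which $B$ is the sheet $\alpha=0$. By \eqref{eq:strong}, \eqref{eq:mass} and Step 2, the regions $|\alpha|<Kt$ account for all of $\mu(B)$ as $K\to\infty$. Thus $\limsup_t\int_B\int\zeta\mu^t\,d\alpha\,dx$ tends to zero as $K\to\infty$ and $\delta\to0$. Compare $w$ with
\[
v(x,\alpha)=\exp\Big(\frac{itG(x)}2\cot\frac\alpha2\Big)=\exp\Big(\frac{tG(x)}2\,\frac{1+e^{i\alpha}}{1-e^{i\alpha}}\Big).
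\]
We have $v(x,t\omega)\to e^{iG/\omega}$ and $|v-1|\le C\min\{1,t/|\alpha|\}$. It follows that
\[
\lim_{\delta\to0}\limsup_{t\to0}\frac1t\int_B\int_{|\alpha|\le\delta}|w-v|^2\,d\alpha\,dx=0,
\]
and that every mode of $v-1$ is $O(t\log(1/t))$. Apply \eqref{eq:local} to $q^t=(w-v)/\sqrt t$ over $B$, with cutoffs that shrink to $\alpha=0$. We see that $w$ may be replaced by $v$ in computing $\mu^+$ on $B$.

Where $G<0$, the function $v$ is the boundary value of a bounded holomorphic function of $e^{i\alpha}$ in the unit disk. There $\Pi v$ differs from $v-1$ only by two modes. Where $G\ge0$, the function $v$ has no positive modes, and $\Pi v=0$. By \eqref{eq:mass}, $\mu^+=2\pi G_-\,dA$ on $B$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Take $G$ from Lemma \ref{lem:leaf}. It is odd by uniqueness, because $p\mapsto-p$ preserves $\bar f$ and reverses $Y$. Since $2\pi|G|=g$, we have $G\in L^1(\cL)\cap H^1(\cL)$ and $\sum_{p\in\cL\cap S_xM}|G(p)|\le\mu_0(x)$. Put $\mathcal E=\int_\cL\bar f^{\,2}\,dA$. Then \eqref{eq:genergy} says that $\frac14\|\nabla\mu_2\|^2\ge\pi\mathcal E$.

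For $c>0$, the function $h=(G_--c)_+$ and its derivative $Yh=-\bar f\,\one_{\{G<-c\}}$ are integrable on $\cL$. Let $\chi_\eps$ be a cutoff on $M$ that vanishes for $r<\eps$, equals one for $r>2\eps$, and has gradient $O(1/\eps)$. With a partition of unity on $M$ we may integrate by parts on each sheet, so $\int_\cL Y(\chi_\eps f)\,h\,dA=-\int_\cL\chi_\eps f\,Yh\,dA$. The term containing $Y\chi_\eps$ is at most
\[
C\eps^{-1}\mu(\{r<2\eps\})\le C\|\mu_0\|_{L^2(r<2\eps)}\longrightarrow0 .
\]
Hence
\[
\int_\cL Yf\,h\,dA=\int_{\{G<-c\}}f\bar f\,dA=\int_{\{G<-c\}}\bar f^{\,2}\,dA .
\]
As $c\to0$ the right side tends to $\mathcal E/2$, because $G$ is odd and $YG=0$ almost everywhere on $\{G=0\}$. Lemmas \ref{lem:diffuse} and \ref{lem:leaf} now give $\int Yf\,d\mu^+=\pi\mathcal E$. So \eqref{eq:key} implies $2\pi\|f\|_{L^2(M)}^2+\pi\mathcal E\le2\pi\mathcal E$, which is \eqref{eq:reverse}.
\end{proof}

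\subsection{Recovering the Ridge Functions}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
(a) One implication is Lemma \ref{lem:ridge}. Conversely, let $I_{0,E}f=0$, and take $\cL$ and $G$ from Proposition \ref{prop:main}. We first approximate $G$ by admissible functions.

Exhaust the cylinders of $\cL$ by compact unions of orbits $Z_n$, each contained in the interior of the next. Put
\[
A_n=\{c>1/n:\{G=c\}\subset Z_n\},\qquad G_n=\int_0^{G_+}\one_{A_n}(c)\,dc .
\]
The sets $A_n$ are Borel, since $G(\cL\setminus Z_n)$ is $\sigma$-compact. By Lemma \ref{lem:levels} they increase to almost all of $(0,\infty)$. Thus $G_n\to G_+$ in $L^1$, and $YG_n=\one_{A_n}(G)\,YG$ is supported in $Z_n$ and tends to $YG_+$ in $L^2$. Since $G$ is Lipschitz and $G_n=0$ where $G\le1/n$, the function $G_n$ vanishes within a fixed distance of every orbit that meets $E$. A sufficiently fine mollification in $y$, on the finitely many cylinders that meet $Z_n$, therefore makes $G_n$ admissible and preserves both limits. The functions $H_n(p)=G_n(p)-G_n(-p)$ are then admissible and odd, with
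\[
H_n\to G\ \text{ in }L^1(\cL),\qquad YH_n\to\bar f\ \text{ in }L^2(\cL).
\]

Put $F_n=\frac12\widetilde F_{H_n}$. Since $YH_n$ is even, \eqref{eq:ridge} shows that the mean of $F_n$ over the closed orbit through $p$ is $YH_n(p)$. Hence
\[
\int_MF_n^2\,dx=\frac12\int_\cL F_n\,YH_n\,dA=\frac12\int_\cL(YH_n)^2\,dA,
\]
and in the same way $\int_MfF_n\,dx=\frac12\int_\cL\bar f\,YH_n\,dA$. It follows from \eqref{eq:reverse} that
\[
\lim_{n\to\infty}\|f-F_n\|_{L^2(M)}^2=\|f\|_{L^2(M)}^2-\frac12\int_\cL\bar f^{\,2}\,dA\le0 .
\]
So $\frac14F_{H_n}\to f$ in $L^2(\Omega)$, and $f\in\mathcal N_E$.

(b) Suppose every periodic trajectory meets $\overline E$. By continuity and invariance, an admissible function vanishes on every cylinder. So $\mathcal N_E=\{0\}$, and (a) gives injectivity.

Suppose instead that a periodic trajectory misses $\overline E$. It lifts to a closed orbit, and a compact band $\{y\in\overline{J'}\}$ around this orbit in its cylinder has no point over $E$. At most $N$ points of the band lie over any point of $\Omega$, for some $N$. Choose $\psi\in C_0^\infty(J')$ with $\max\psi'=1$ and $\psi'\ge-1/(2N)$, and let $G=\psi(y)$. Then $F_G\in C^\infty(\overline\Omega)$ is positive somewhere, and it lies in the kernel by Lemma \ref{lem:ridge}.

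(c) Let $f\in C_0^2(\Omega)$ lie in the kernel, and keep the notation of (a). The finite signed measure $\lambda=G\,dA$ on $SM$ is odd and satisfies $X\lambda=0$. For $\varphi\in C_0^\infty(M)$,
\[
2\int_M\varphi f\,dx=\lim_n\int_\cL\varphi\,YH_n\,dA=-\int Y\varphi\,d\lambda .
\]
So wherever $f$ vanishes, $(X\lambda)_0=(Y\lambda)_0=0$, and hence $\eta_-\lambda_1=0$.

Let $D\subset M$ be a connected open neighborhood of the sides in one component of $\partial\Omega$, with $f=0$ on $D$. Then $\hat\lambda_1$ is holomorphic in every chart of $D$. By Proposition \ref{prop:main}, all modes of $\lambda$ are dominated by an $H^1$ function with zero trace on $E$. So $\hat\lambda_1$ vanishes on $E\cap D$, which contains a segment, and therefore $\lambda_1=0$ over $D$. The relation $\eta_-\lambda_{k+2}=-\eta_+\lambda_k$ lets us repeat the argument for $k=3,5,\dots$. Since $\lambda$ is real and odd, it vanishes over $D$.

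Thus $G=0$ over every side. Every closed geodesic crosses a side, so $G$ vanishes on all cylinders and $\bar f=0$ on $\cL$. By \eqref{eq:reverse}, $f=0$.
\end{proof}

\section{Discussion}\label{sec:discussion}

Theorem \ref{thm:kernel} settles uniqueness for the unattenuated transform of $C^2$ functions on polygons. Trajectories that avoid $E$ without being periodic create no kernel by themselves, and the proof needs no information about how long rays take to return.

Several questions remain. We have not proved that $\mathcal N_E$ is the whole kernel in $L^2(\Omega)$. The energy estimate uses one derivative of $f$, and Lemma \ref{lem:diffuse} uses a second. We do not know whether Theorem \ref{thm:kernel}(c) holds when $E$ misses a component of the boundary, and we have no result for nonconvex polyhedra in dimension three or more. Finally, we prove no stability estimate and treat only constant attenuation. The stability and perturbation theorems of \cite{Hub14,Hub15} therefore still require visibility, and injectivity for variable attenuation with an arbitrary $E$ is left open, even on the square.

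\end{document}
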